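\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}{Definition}[section]

\title{A short proof of the boundedness of Riesz transforms for
Schr\"odinger operators with negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=-\Delta-V$ on $\R^N$, $N\ge3$, where $V\ge0$ is strongly subcritical.
A theorem of Assaad states that $\na A^{-1/2}$ and $V^{1/2}A^{-1/2}$ are
bounded on $L^p(\R^N)$ for $p\in(p_0';2]$, with an explicit exponent $p_0$.
We give a short and self-contained proof on this whole range. It rests on one
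local fact: where $A^{1/2}v$ vanishes, the Poisson maximal function of $v$
satisfies a reverse H\"older inequality with any exponent below $p_0$. The
proof needs neither $L^p$ bounds nor off-diagonal estimates for the semigroup.\\
\textbf{keywords:} Riesz transforms, Schr\"odinger operators, Poisson maximal
function, reverse H\"older inequalities.
\end{abstract}

\section{Introduction and definitions}

Let $N\ge3$ and let $V\ge0$ be a measurable function on $\R^N$. We consider the
Schr\"odinger operator $A=-\Delta-V$ given by the form
\[
\fa(u,v)=\int_{\R^N}\na u\cdot\na v\,dx-\int_{\R^N}Vuv\,dx,
\qquad D(\fa)=W^{1,2}(\R^N),
\]
under the following assumption.

\begin{df}
The potential $V$ is called strongly subcritical, with constant $\e>0$, if
\begin{equation}\label{sub}
\int_{\R^N}Vu^2\,dx\le\frac1{1+\e}\int_{\R^N}|\na u|^2\,dx
\qquad\text{for all }u\in W^{1,2}(\R^N).
\end{equation}
In short, $A\ge\e V$.
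\end{df}

We set
\[
\kappa:=\sqrt{1-\frac1{1+\e}},\qquad \nu:=\frac N{N-2},\qquad
p_0:=\frac{2\nu}{1-\kappa}.
\]
Condition (\ref{sub}) forces $V\in L^1_{loc}$ and makes the form closed. Thus
$A$ is self-adjoint and nonnegative, $D(A^{1/2})=W^{1,2}$, and
\[
\kappa\|\na u\|_2\le\|A^{1/2}u\|_2,\qquad
\sqrt\e\,\|V^{1/2}u\|_2\le\|A^{1/2}u\|_2 .
\]
In particular $A^{1/2}$ is injective, so its range is dense. Hence there is a
unique bounded operator $T:L^2(\R^N)\to L^2(\R^N;\R^N\times\R)$ such that
\begin{equation}\label{T}
TA^{1/2}u=(\na u,V^{1/2}u)\qquad\text{for all }u\in W^{1,2}.
\end{equation}
Its components are the Riesz transforms $\na A^{-1/2}$ and $V^{1/2}A^{-1/2}$.

Assaad \cite{A} proved that both are bounded on $L^p$ for all $p\in(p_0';2]$,
and that for the Hardy potential $\na A^{-1/2}$ is unbounded when $p<p_0'$.
That proof starts from the theorem of Liskevich, Sobol and Vogt \cite{LSV} on
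the boundedness of $e^{-tA}$ on $L^p$ for $p\in(p_0';p_0)$. It then establishes
$L^p-L^2$ off-diagonal estimates for the semigroup and its gradient, and uses
them to check the weak type criterion of Blunck and Kunstmann \cite{BK}.
Assaad and Ouhabaz \cite{AO} extended the result to signed potentials on
manifolds. Chen, Magniez and Ouhabaz \cite{CMO} gave another proof through
Hardy spaces associated to $A$, which also relies on the $L^p-L^2$ off-diagonal
estimates.

For nonnegative potentials, much shorter arguments are now known.
Dziuba\'nski \cite{D} reduced the problem to the classical Riesz transforms by
an $L^1$ estimate. Ouyang, Spector and Stockdale \cite{OSS} introduced a
decomposition based on an obstacle problem, which Chen, Jiang, Li and Li
\cite{CJLL} carried over to sub-Markovian semigroups; see also Ouhabaz
\cite{O2}. These arguments use the contractivity of the semigroup on $L^1$.
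Under (\ref{sub}) the semigroup need not even act on $L^1$.

In this paper we give a short proof of Assaad's theorem (Theorem \ref{main}
below). By duality, it is enough to estimate functions $v$ such that
$A^{1/2}v=0$ on a cube. The function $e^{-|t|A^{1/2}}v$ then solves a
\emph{local} equation in the whole cylinder over that cube. The equation is
invariant under translations in $t$, so $\sup_t|e^{-tA^{1/2}}v|$ is an
increasing limit of subsolutions. One test function gives a reverse H\"older
inequality for this supremum, and produces the exponent $p_0$. The
Calder\'on--Zygmund cubes then finish the proof. Besides the spectral theorem,
we use only the Sobolev inequality, the first Beurling--Deny criterion, the
Hardy--Littlewood maximal theorem and Marcinkiewicz interpolation. We do not
discuss the further results of \cite{A} on Kato potentials and on manifolds.

The ingredients have earlier sources. Riesz transform bounds were derived from
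reverse H\"older inequalities for local solutions by Shen \cite{Sh} and by
Auscher and Ben Ali \cite{AB}, in the range $p>2$. The even reflection is the
one used by Caffarelli and Silvestre \cite{CS}. For the Laplacian, Carneiro and
Svaiter \cite{CSv} showed that the Poisson maximal function is subharmonic
where it exceeds the datum. Proposition \ref{max} is a maximal inequality of
the type proved by Stein \cite{St}, and we obtain it by the classical
linearization argument. Proposition \ref{energy} is Moser's estimate \cite{M},
with truncated powers as in Brezis and Kato \cite{BrK}. Finally, the duality
step can be read as a dual form of the decomposition $f=g+A^{1/2}u$ of
\cite{OSS,CJLL}, in which $u$ vanishes outside the exceptional set. Our
contribution is to combine these ideas by means of the supremum in $t$.

All operators below are real, so we work with real-valued functions. We write
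$(\cdot,\cdot)$ for the inner product of $L^2$, $p'$ for the exponent dual to
$p$, and $\chi_E$ for the characteristic function of $E$. Cubes have sides
parallel to the axes, $aQ$ is the open cube concentric with $Q$ and $a$ times
as wide, and
\[
\av{f}{r,Q}:=\Big(\frac1{|Q|}\int_Q|f|^r\,dx\Big)^{1/r}.
\]
Constants $C$ depend only on $N$, $\e$ and the exponents involved, unless
indicated otherwise. Condition (\ref{sub}) is assumed throughout.

\section{Reverse H\"older estimates}

This section concerns the Poisson semigroup $P_t:=e^{-tA^{1/2}}$ and its
maximal function
\[
v^*:=\sup_{t\in\mathbb{Q},\ t>0}|P_tv|,\qquad v\in L^2 .
\]

\begin{prop}\label{max}
For all $v\in L^2$ we have $\|v^*\|_2\le4\|v\|_2$.
\end{prop}

\begin{proof}
For $u\in D(\fa)$ we have $|u|\in D(\fa)$ and $\fa(|u|,|u|)=\fa(u,u)$. By the
first Beurling--Deny criterion (see \cite{O1}, Chapter 2), $e^{-\tau A}$
preserves positivity. The subordination formula
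\[
\frac1tP_t=\frac1{2\sqrt\pi}\int_0^\infty
e^{-t^2/4\tau}e^{-\tau A}\,\frac{d\tau}{\tau^{3/2}}
\]
shows that, for $g\ge0$, the function $t^{-1}P_tg$ is nonnegative and
nonincreasing in $t$. Therefore
\[
P_{t+t'}g\le2P_{\max(t,t')}g\le2(P_tg+P_{t'}g).
\]
Fix $t_1,\dots,t_n>0$ and a measurable partition $(E_i)$ of $\R^N$ such that
$\max_jP_{t_j}|v|=P_{t_i}|v|$ on $E_i$. Given $0\le g\in L^2$, put
$g_i=\chi_{E_i}g$ and $h=\sum_iP_{t_i}g_i$. Then
\[
\|h\|_2^2=\sum_{i,j}(P_{t_i+t_j}g_i,g_j)
\le2\sum_{i,j}\big((P_{t_i}+P_{t_j})g_i,g_j\big)=4(h,g),
\]
so $\|h\|_2\le4\|g\|_2$. Hence
$(\max_jP_{t_j}|v|,g)=(|v|,h)\le4\|v\|_2\|g\|_2$. Since $|P_tv|\le P_t|v|$, the
result follows by duality and monotone convergence.
\end{proof}

We now add the variable $t$. Let $\nt=(\na,\partial_t)$ be the gradient on
$\R^{N+1}$, and let $\iint$ denote integration over $\R^{N+1}$. Integrating
(\ref{sub}) in $t$ gives
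\begin{equation}\label{subt}
\iint V\phi^2\le(1-\kappa^2)\iint|\nt\phi|^2
\qquad\text{for all }\phi\in W^{1,2}(\R^{N+1}).
\end{equation}

\begin{df}
Let $\Omega\subset\R^N$ be open. A function $w\in W^{1,2}_{loc}(\R^{N+1})$ is a
subsolution over $\Omega$ if
\begin{equation}\label{ss}
\iint\nt w\cdot\nt\phi\le\iint Vw\phi
\end{equation}
for all $0\le\phi\in W^{1,2}(\R^{N+1})$ with compact support in
$\Omega\times\R$.
\end{df}

By (\ref{subt}) and mollification, both integrals converge and it is enough to
check (\ref{ss}) for smooth $\phi$.

\begin{prop}\label{approx}
Let $v\in W^{1,2}(\R^N)$ satisfy $A^{1/2}v=0$ a.e.\ in $\Omega$. Then
$|v|\le v^*$ a.e., and there are subsolutions $w_n\ge0$ over $\Omega$ such that
$w_n(x,t)\uparrow v^*(x)$ for a.e.\ $x$ and all $t$.
\end{prop}

\begin{proof}
Set $U(\cdot,t)=P_{|t|}v$. As a function of $t$, it is continuous with values
in $W^{1,2}$ and Lipschitz with values in $L^2$. So
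$U\in W^{1,2}_{loc}(\R^{N+1})$, and we may take $U(x,\cdot)$ continuous for
a.e.\ $x$. Then $v^*(x)=\sup_{t\in\R}|U(x,t)|\ge|v(x)|$ a.e.

We have $\partial_t^2U=AU$ for $t\ne0$, and
$\partial_tU(\cdot,0^\pm)=\mp A^{1/2}v$. Integrating by parts on each half-line,
we get for $\phi\in C_c^\infty(\Omega\times\R)$
\[
\iint\big(\nt U\cdot\nt\phi-VU\phi\big)=2\big(A^{1/2}v,\phi(\cdot,0)\big)=0 .
\]
Thus $U$, $-U$ and all their translates in $t$ are subsolutions over $\Omega$.
Let $(t_j)$ enumerate $\mathbb{Q}$ and put
\[
w_n(x,t):=\max_{j\le n}|U(x,t+t_j)| .
\]
Then $w_n\uparrow v^*$, and it remains to recall why the maximum of two
subsolutions $u_1,u_2$ is a subsolution. Let
$\sigma=\min(1,(u_1-u_2)^+/\delta)$ and
$0\le\phi\in C_c^\infty(\Omega\times\R)$. Test $u_1$ with $\sigma\phi$ and $u_2$
with $(1-\sigma)\phi$, and add. Dropping the term
$\phi\,\nt\sigma\cdot\nt(u_1-u_2)\ge0$, we obtain
\[
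\iint\big(\sigma\nt u_1+(1-\sigma)\nt u_2\big)\cdot\nt\phi
\le\iint V\big(\sigma u_1+(1-\sigma)u_2\big)\phi .
\]
As $\delta\downarrow0$ this becomes (\ref{ss}) for $\max(u_1,u_2)$.
\end{proof}

The next estimate is the source of the exponent $p_0$.

\begin{prop}\label{energy}
Let $w\ge0$ be a subsolution over $\Omega$, and let
$\frac2{1+\kappa}<r<\frac2{1-\kappa}$. Then for all
$\eta\in C_c^\infty(\Omega\times\R)$
\begin{equation}\label{moser}
\int_\R\Big(\int_{\R^N}|\eta|^{2\nu}w^{\nu r}\,dx\Big)^{1/\nu}dt
\le C\iint w^r|\nt\eta|^2 .
\end{equation}
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. The condition on $r$ means
that $\theta:=|1-2/r|<\kappa$. For $k>1$ set
\[
m=\min\big(k,\max(w,1/k)\big),\qquad z=m^{r/2-1}w,\qquad \rho=m^{r/2-1}\eta,
\]
so that $\rho w=\eta z$. Both $z$ and $m^{r-2}w$ are Lipschitz functions of $w$.
Hence $\eta z\in W^{1,2}(\R^{N+1})$, and $\phi=\rho^2w$ is admissible in
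(\ref{ss}). Since $\nt w\cdot\nt(\rho^2w)=|\nt(\rho w)|^2-|w\nt\rho|^2$,
inequalities (\ref{subt}) and (\ref{ss}) give
\[
\kappa^2\iint|\nt(\eta z)|^2
\le\iint\big(|\nt(\eta z)|^2-V(\eta z)^2\big)\le\iint|w\nt\rho|^2 .
\]
By the chain rule,
$w\nt\rho=z\nt\eta+(1-2/r)\chi_{\{1/k<w<k\}}\,\eta\nt z$. Writing
$\eta\nt z=\nt(\eta z)-z\nt\eta$, we find
$|w\nt\rho|\le2|z\nt\eta|+\theta|\nt(\eta z)|$. Therefore
\[
(\kappa-\theta)\,\|\nt(\eta z)\|_{L^2(\R^{N+1})}
\le2\,\|z\nt\eta\|_{L^2(\R^{N+1})} .
\]
Apply the Sobolev inequality $\|u\|_{2\nu}\le C\|\na u\|_2$ on $\R^N$ to
$u=(\eta z)(\cdot,t)$, and let $k\to\infty$. We have $z\to w^{r/2}$, and
$z\le w+w^{r/2}$ because $m$ lies between $1$ and $w$. Fatou's lemma on the left
and dominated convergence on the right yield (\ref{moser}).
\end{proof}

Fix once and for all an exponent $s\in(\frac2{1+\kappa};2)$, for instance
$s=\frac4{2+\kappa}$. The last two propositions lead to the following estimate.

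\begin{teo}\label{rh}
Let $q\in(2;p_0)$. If $Q$ is a cube and $v\in W^{1,2}(\R^N)$ satisfies
$A^{1/2}v=0$ a.e.\ in $2Q$, then
\[
\av{v}{q,Q}\le\av{v^*}{q,Q}\le C\av{v^*}{s,2Q}.
\]
\end{teo}

\begin{proof}
Let $\ell$ be the side of $Q$, and let $1\le a<b\le2$. Choose
$\eta\in C_c^\infty(bQ\times(-2\ell;2\ell))$ equal to $1$ on
$aQ\times(-\ell;\ell)$, with $|\nt\eta|\le C_{a,b}/\ell$. Apply (\ref{moser}) to
the functions $w_n$ of Proposition \ref{approx}, with $\Omega=2Q$. Their limit
$v^*$ does not depend on $t$, so monotone convergence gives
\[
\Big(\int_{aQ}(v^*)^{\nu r}dx\Big)^{1/\nu}
\le\frac{C_{a,b}}{\ell^2}\int_{bQ}(v^*)^r\,dx,
\qquad s\le r<\frac2{1-\kappa}.
\]
Since $N/\nu=N-2$, this reads
\begin{equation}\label{step}
\av{v^*}{\nu r,aQ}\le C_{a,b}\av{v^*}{r,bQ}.
\end{equation}
Because $q<p_0=\frac{2\nu}{1-\kappa}$, we can choose exponents
$s=r_1<\dots<r_J<\frac2{1-\kappa}$ with $r_{j+1}\le\nu r_j$ and $q\le\nu r_J$.
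For $j=1,\dots,J$, use (\ref{step}) with $r=r_j$, $a=2-\frac jJ$ and
$b=2-\frac{j-1}J$. Chaining these $J$ estimates by H\"older's inequality proves
the theorem.
\end{proof}

\section{Boundedness of $\na A^{-1/2}$ and $V^{1/2}A^{-1/2}$ on $L^p$ for
$p\in(p_0';2]$}

We can now prove Assaad's theorem (Theorem 3.1 and Proposition 3.1 in the arXiv
version of \cite{A}).

\begin{teo}\label{main}
Let $N\ge3$, $V\ge0$ and $A\ge\e V$, and let
$p_0=\frac{2N}{(N-2)\big(1-\sqrt{1-\frac1{1+\e}}\big)}$. For every
$p\in(p_0';2]$ there is a constant $C=C(N,\e,p)$ such that
\[
\|\na A^{-1/2}f\|_p+\|V^{1/2}A^{-1/2}f\|_p\le C\|f\|_p
\qquad\text{for all }f\in L^2\cap L^p .
\]
\end{teo}

\begin{proof}
The operator $T$ of (\ref{T}) is bounded on $L^2$. By the Marcinkiewicz
theorem, it suffices to show that for each $p\in(p_0';2)$
\begin{equation}\label{weak}
|\{|Tf|>\lambda\}|\le C\lambda^{-p}\|f\|_p^p,
\qquad\lambda>0,\ f\in L^2\cap L^p .
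\end{equation}
By density in $L^2\cap L^p$, we may assume that $f$ has bounded support and is
constant on the dyadic cubes of some side $2^{-n}$.

Let $Q_i$ be the maximal dyadic cubes such that $\av{f}{p,Q_i}>\lambda$, and let
$E$ be their union. They are disjoint, and
\begin{equation}\label{cz}
\av{f}{p,Q_i}\le2^{N/p}\lambda,\qquad
|E|\le\lambda^{-p}\|f\|_p^p,\qquad
|f|\le\lambda\ \text{ a.e.\ outside }E .
\end{equation}
Their sides are at least $2^{-n}$, so there are finitely many of them. Hence
$F:=\bigcup_i\overline{2Q_i}$ is closed, and $|F|\le2^N|E|$.

We estimate $Tf$ on $\R^N\setminus F$ by duality. Let
$G=(G_1,G_2)\in C_c^\infty(\R^N\setminus F;\R^N\times\R)$ with $\|G\|_2\le1$,
and put $v=T^*G$, so that $\|v\|_2\le C$. The function
$\varphi=-\operatorname{div}G_1+V^{1/2}G_2$ is in $L^2$, since
$V\in L^1_{loc}$, and it vanishes on $F$. By (\ref{T}),
\[
(v,A^{1/2}u)=(G_1,\na u)+(G_2,V^{1/2}u)=(\varphi,u)
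\qquad\text{for all }u\in W^{1,2}.
\]
As $A^{1/2}$ is self-adjoint, $v\in W^{1,2}$ and $A^{1/2}v=\varphi$. In
particular $A^{1/2}v=0$ in every $2Q_i$.

Let $M$ be the uncentred Hardy--Littlewood maximal operator over cubes, and set
$h=\big(M((v^*)^s)\big)^{1/s}$. Since $M$ is bounded on $L^{2/s}$, Proposition
\ref{max} gives $\|h\|_2\le C\|v^*\|_2\le C$. Now $2<p'<p_0$, so Theorem
\ref{rh} and (\ref{cz}) yield
\[
\int_{Q_i}|fv|\le|Q_i|\,\av{f}{p,Q_i}\av{v}{p',Q_i}
\le C\lambda|Q_i|\,\av{v^*}{s,2Q_i}\le C\lambda\int_{Q_i}h .
\]
Summing over $i$ and using (\ref{cz}) again, we get
\[
|(Tf,G)|=|(f,v)|
\le\|f\|_{L^2(\R^N\setminus E)}\|v\|_2+C\lambda|E|^{1/2}\|h\|_2
\le C\big(\lambda^{2-p}\|f\|_p^p\big)^{1/2}.
\]
Taking the supremum over $G$ gives
$\|Tf\|_{L^2(\R^N\setminus F)}^2\le C\lambda^{2-p}\|f\|_p^p$. Therefore
\[
|\{|Tf|>\lambda\}|\le|F|+\lambda^{-2}\|Tf\|^2_{L^2(\R^N\setminus F)}
\le C\lambda^{-p}\|f\|_p^p,
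\]
which is (\ref{weak}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Assaad, Riesz transforms associated to Schr\"odinger operators
with negative potentials, \emph{Publ. Mat.} 55 (2011), 123--150;
arXiv:0909.4595.

\bibitem{AO} J. Assaad and E. M. Ouhabaz, Riesz transforms of Schr\"odinger
operators on manifolds, \emph{J. Geom. Anal.} 22 (2012), 1108--1136.

\bibitem{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz
transform estimates on $L^p$ spaces for Schr\"odinger operators with
nonnegative potentials, \emph{Ann. Inst. Fourier} 57 (2007), 1975--2013.

\bibitem{BK} S. Blunck and P. C. Kunstmann, Calder\'on--Zygmund theory for
non-integral operators and the $H^\infty$ functional calculus,
\emph{Rev. Mat. Iberoamericana} 19 (2003), 919--942.

\bibitem{BrK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with
singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

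\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to
the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32
(2007), 1245--1260.

\bibitem{CSv} E. Carneiro and B. F. Svaiter, On the variation of maximal
operators of convolution type, \emph{J. Funct. Anal.} 265 (2013), 837--865.

\bibitem{CMO} P. Chen, J. Magniez and E. M. Ouhabaz, Riesz transforms on
non-compact manifolds, arXiv:1411.0137.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds,
arXiv:2609.23503.

\bibitem{D} J. Dziuba\'nski, On dimension-free and potential-free estimates for
Riesz transforms associated with Schr\"odinger operators, arXiv:2412.19922.

\bibitem{LSV} V. Liskevich, Z. Sobol and H. Vogt, On the $L_p$-theory of
$C_0$-semigroups associated with second-order elliptic operators II,
\emph{J. Funct. Anal.} 193 (2002), 55--76.

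\bibitem{M} J. Moser, A new proof of De Giorgi's theorem concerning the
regularity problem for elliptic differential equations,
\emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.

\bibitem{O1} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains},
Princeton University Press, 2005.

\bibitem{O2} E. M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of
elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$,
arXiv:2608.18068.

\bibitem{Sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second
order elliptic operators, \emph{Ann. Inst. Fourier} 55 (2005), 173--197.

\bibitem{St} E. M. Stein, On the maximal ergodic theorem,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 47 (1961), 1894--1897.

\end{thebibliography}

\end{document}
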